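# Exact Test of Dependent Correlations and Comparison of Adjacent Network Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deciding which of two variables is more strongly correlated with a third is a routine task in psychology, medicine and network analysis. The problem goes back to Hotelling (1940), but the unconditional tests in use rest on large-sample approximations and simulations. In this article, we give a closed-form test whose size is exactly the nominal level for normal data, at every sample size and every level. The statistic is Hotelling's with a variance correction, and differs from the widely used statistic of Williams (1959) only in one degrees-of-freedom constant. We prove that the same Student critical value is exact for the likelihood ratio test, and that Williams' test itself exceeds its level. The null rejection probability of the new test is within $O(1/N)$ of the nominal level, uniformly over all nuisance parameters. The results extend to one-sided hypotheses, to partial correlations, and, with an $F$ critical value, to vectors of correlations. The proof combines the Kantorovich inequality with the Borsuk–Ulam theorem.

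**Keywords:** Dependent correlations; Gaussian graphical model; Likelihood ratio test; Nuisance parameter; Variance correction; Williams' test.

## 1. Introduction

Many scientific questions reduce to a comparison of two correlations that share a variable and are computed from the same subjects. Examples include comparing two psychological measures as predictors of an outcome (Steiger, 1980; Meng and others, 1992), and comparing two automatic metrics by their agreement with human judgment (Graham and Baldwin, 2014). In a Gaussian graphical model, the same question arises when one asks whether two links that meet at a node have equal partial correlation (Højsgaard and Lauritzen, 2008).

The difficulty is that the null distribution of the difference depends on nuisance parameters, namely the common correlation and the correlation between the two competing variables. Hotelling (1940) avoided them by conditioning on the competitors. His $t$ test is exact for a hypothesis that depends on their observed values, but not for the equality of the population correlations. Wolfe (1976) observed that an exact test is available when the competitors are known to have equal variances.

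Without that assumption, many approximate procedures have been proposed (Williams, 1959; Dunn and Clark, 1969; Meng and others, 1992; Krishnamoorthy and Xia, 2007; Zou, 2007). They have been compared by simulation (Neill and Dunn, 1975; Hittner and others, 2003), and Williams' modification of Hotelling's test is the usual recommendation (Steiger, 1980). A valid $p$-value can in principle be found by numerical maximization over the nuisance parameters (Berger and Boos, 1994), but this identifies neither a least favorable distribution nor a formula. For the Behrens–Fisher problem, a sharp Student bound has long been known (Mickey and Brown, 1966). We know of no such result for Hotelling's problem, either for the likelihood ratio statistic or for any of its approximations.

In this article, we find the least favorable null distribution of the likelihood ratio statistic. It is Student's distribution with $N-3$ degrees of freedom, and an $F$ distribution when the shared variable is a vector. We then derive a variance-corrected statistic in closed form with the same least favorable distribution. The main step shows that minimizing an exact pivot over the unknown ratio of standard deviations removes one full degree of freedom in finite samples. An analogous reduction is known for the subvector Anderson–Rubin test (Guggenberger and others, 2012), where the minimization is an eigenvalue problem. Here we use the symmetry of the null hypothesis and a topological argument, which is an elementary relative of the waist inequality of Gromov (2003).

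Section 2 states the problem and constructs the test. Section 3 gives its finite-sample properties, and Section 4 gives a numerical illustration. The lemmas and all proofs are in the appendix.

## 2. Exact test

### 2.1 Problem formulation

Consider $N$ independent copies of a normal vector $(X_1,X_2,Y^T)^T$, where $Y\in\mathbb R^m$. The mean and the positive definite covariance matrix $\Sigma$ are unknown. Let $\sigma_t^2=\mathrm{var}(X_t)$, and let $\rho_t\in\mathbb R^m$ collect the correlations of $X_t$ with the entries of $Y$, $t=1,2$. We test

$$H_0:\rho_1=\rho_2\quad\text{versus}\quad H_1:\rho_1\ne\rho_2. \tag{1}$$

Hotelling's problem is the case $m=1$. The *size* of a test is the supremum of its rejection probability over all $\Sigma$ in the null hypothesis.

The centered matrix $S$ of sums of squares and products is Wishart with scale $\Sigma$ and $n=N-1$ degrees of freedom. We use only this fact, and assume throughout that

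$$\nu=n-m-1\ge1 .$$

Our results therefore also apply to partial correlations given $q$ further jointly normal variables, with $n=N-1-q$ (Anderson, 2003).

This covers adjacent links in a Gaussian graphical model. Indeed, $H_0$ says that $\Sigma$ is invariant under $(X_1,X_2)\mapsto(\lambda X_2,X_1/\lambda)$ for some $\lambda>0$, and $\Sigma$ has this property if and only if $\Sigma^{-1}$ does. Thus, in a graph with $p$ nodes, the links $(Y,X_1)$ and $(Y,X_2)$ have equal partial correlations exactly when (1) holds given the other $p-3$ nodes. In that case $\nu=N-p$.

### 2.2 Test statistic

For $\lambda>0$, define $D_\lambda=X_1-\lambda X_2$ and $A_\lambda=X_1+\lambda X_2$. As noted by Pitman (1939) and Morgan (1939), these are uncorrelated exactly when $\lambda=\sigma_1/\sigma_2$. For this $\lambda$, $D_\lambda$ is uncorrelated with $Y$ exactly when $\rho_1=\rho_2$. Hence $H_0$ holds if and only if $D_\lambda$ is independent of $(A_\lambda,Y)$ for some $\lambda>0$.

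Let $R_\lambda$ be the sample multiple correlation of $D_\lambda$ with $(A_\lambda,Y)$, and define

$$L_\lambda=\frac{R_\lambda^2}{1-R_\lambda^2},\qquad L=\inf_{\lambda>0}L_\lambda . \tag{2}$$

For fixed $\lambda$, the likelihood ratio for independence is $(1+L_\lambda)^{-N/2}$. The likelihood ratio for (1) is therefore $(1+L)^{-N/2}$.

Under $H_0$ and at the true $\lambda$, the statistic $L_\lambda$ is distributed as $\chi^2_{m+1}/\chi^2_\nu$, where the chi-squared variables in such ratios are always independent. This yields a valid test based on $L$. However, it spends $m+1$ degrees of freedom on $m$ constraints, and remains conservative as $N\to\infty$. We show in Section 3 that $m+1$ can be replaced by $m$.

### 2.3 Variance correction

Let $r$ be the sample correlation of $X_1$ and $X_2$, let $r_t$ be the sample version of $\rho_t$, and let $R_Y$ be the sample correlation matrix of $Y$. Define

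$$u=\frac{r_1-r_2}{\{2(1-r)\}^{1/2}},\qquad v=\frac{r_1+r_2}{\{2(1+r)\}^{1/2}},\qquad E=R_Y-uu^T-vv^T,\qquad h=\frac{1-r}{2}. \tag{3}$$

Here $E$ is the residual matrix from regressing the standardized $Y$ on $(X_1,X_2)$, and is positive definite. Hotelling's statistic, in squared and unscaled form, is $H=u^TE^{-1}u$. It treats the ratio of the sample standard deviations of $X_1$ and $X_2$ as if it were $\sigma_1/\sigma_2$. We account for the error in this ratio by a rank-one correction,

$$Q=u^T\left(E+h^2vv^T\right)^{-1}u . \tag{4}$$

The next proposition relates the three statistics.

**Proposition 1.** *For every positive definite $S$, we have $Q\le L\le H$.*

We reject $H_0$ when $\nu Q/m>F_{m,\nu,\alpha}$, the upper $\alpha$ quantile of the $F_{m,\nu}$ distribution. Using $L$ in place of $Q$ gives a test that is at least as powerful, at the cost of a one-dimensional minimization.

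When $m=1$ and $n=N-1$, let $|R|=1-r_1^2-r_2^2-r^2+2r_1r_2r$ and $\bar r=(r_1+r_2)/2$. Then $E=|R|/(1-r^2)$ and $\nu Q=T^2$, where

$$T=\frac{(r_1-r_2)(1+r)^{1/2}}{\left\{\dfrac{2|R|}{N-3}+\dfrac{\bar r^{\,2}(1-r)^3}{N-3}\right\}^{1/2}} . \tag{5}$$

The test rejects when $|T|>t_{N-3,\alpha/2}$.

Three remarks are in order. First, Williams' statistic $T_W$ is (5) with the second $N-3$ replaced by $N-1$, and Hotelling's is (5) with the second term deleted. All three use the same critical value.

Second, $\{(N-3)/(N-1)\}^{1/2}|T_W|\le|T|\le|T_W|$. The new test therefore has the same first-order asymptotic power as Williams' test.

Third, the statistics $H$, $L$ and $Q$ are unchanged when $X_1$ and $X_2$ are multiplied by positive constants, or when $Y$ undergoes a nonsingular linear transformation.

### 2.4 Multiple testing

To find which entries of $\rho_1$ and $\rho_2$ differ, we compute (5) for each triple $(X_1,X_2,Y_j)$ and take its two-sided Student $p$-value. By Theorem 1 below, each $p$-value is valid for $N\ge4$, however many variables $Y_j$ there are. The procedures of Holm (1979) and of Benjamini and Yekutieli (2001) for arbitrary dependence then control the familywise error rate and the false discovery rate, respectively, in finite samples.

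## 3. Theory

We first show that the two classical tests do not hold their level. We then establish the exact size of the proposed tests, and bound their conservativeness.

**Proposition 2.** *Let $m=1$, $n=N-1$ and $0<\alpha<1$. Hotelling's test has size one. Williams' test has size at least*

$$\Pr\left\{|t_{n-1}|>\left(\frac{n-1}{n}\right)^{1/2}t_{n-2,\alpha/2}\right\}=\alpha+\frac{z_{\alpha/2}\,\phi(z_{\alpha/2})}{n}+O(n^{-2}), \tag{6}$$

*where $\phi$ is the standard normal density and $z_{\alpha/2}$ is its upper $\alpha/2$ quantile.*

Our main result gives the least favorable distribution of both $L$ and $Q$.

**Theorem 1.** *For all $m\ge1$, $\nu\ge1$ and $c>0$,*

$$\sup_{\Sigma\in H_0}\Pr(L>c)=\sup_{\Sigma\in H_0}\Pr(Q>c)=\Pr\left(\chi^2_m/\chi^2_\nu>c\right).$$

*Consequently, for every $0<\alpha<1$, the tests that compare $\nu L/m$ or $\nu Q/m$ with $F_{m,\nu,\alpha}$ have size exactly $\alpha$.*

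In particular, no smaller critical value is valid for either statistic. The proof of the upper bound uses only that the data vector of $D_{\sigma_1/\sigma_2}$ is spherically distributed and independent of those of $A_{\sigma_1/\sigma_2}$ and $Y$, with $S$ nonsingular.

The next theorem justifies directional conclusions.

**Theorem 2.** *Let $m=1$ and $0<\alpha<1/2$. For the null hypothesis $\rho_1\le\rho_2$, the test that rejects when $r_1>r_2$ and $(\nu L)^{1/2}>t_{\nu,\alpha}$ has size exactly $\alpha$. The same holds with $Q$ in place of $L$.*

A test of exact size could still be very conservative for most nuisance values. The last theorem rules this out, even for nearly singular $\Sigma$.

**Theorem 3.** *There is a constant $C_m$, depending only on $m$, such that for all $\nu\ge 1$, $0<\alpha<1$ and $\Sigma\in H_0$,*

$$\alpha-\frac{C_m}{n}\le\Pr\left(\nu Q/m>F_{m,\nu,\alpha}\right)\le\Pr\left(\nu L/m>F_{m,\nu,\alpha}\right)\le\alpha .$$

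We do not claim that the tests are similar, that is, that their null rejection probability is constant. Our results also do not cover two correlations with no variable in common. That hypothesis lacks the symmetry used in our proof, and we leave it open.

## 4. Numerical illustration

The following values are computed from the formulas above, not by simulation. At $\alpha=0.05$, the lower bound (6) on the size of Williams' test is about $0.056$, $0.055$ and $0.052$ for $N=10$, $20$ and $50$, respectively. The test (5) has size $0.05$ in each case.

The change in the statistic is modest. Take $N=20$, for which the critical value is $2.11$.

| $(r_1,r_2,r)$ | Hotelling | Williams | Proposed |
|---|---|---|---|
| $(0.7,\,0.4,\,0.6)$ | 1.938 | 1.912 | 1.910 |
| $(0.8,\,0.5,\,0.0)$ | 2.637 | 1.600 | 1.543 |

In the second row, the two competitors jointly explain most of the variance of $Y$. The variance correction then matters, and Hotelling's test rejects while the corrected tests do not.

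# Appendix

## A. Technical lemmas

We use two classical results.

*Kantorovich inequality* (Horn and Johnson, 2013). If $B$ is positive definite with largest and smallest eigenvalues $\beta_+$ and $\beta_-$, then every unit vector $w$ satisfies

$$(w^TBw)(w^TB^{-1}w)\le\frac{(\beta_++\beta_-)^2}{4\beta_+\beta_-}.$$

*Borsuk–Ulam theorem* (Matoušek, 2003). Every continuous odd map from a sphere centered at the origin of $\mathbb R^{m+1}$ to $\mathbb R^m$ has a zero.

We regard $S$ as the Gram matrix of vectors $x_1,x_2\in\mathbb R^n$ and the columns of $\mathbf Y\in\mathbb R^{n\times m}$. Under the model, the $n$ rows of $(x_1,x_2,\mathbf Y)$ may be taken to be independent $N(0,\Sigma)$ vectors. There are orthonormal vectors $e_+,e_-$ such that

$$\frac{x_1}{\|x_1\|}=\sqrt{1-h}\,e_++\sqrt h\,e_-,\qquad \frac{x_2}{\|x_2\|}=\sqrt{1-h}\,e_+-\sqrt h\,e_- .$$

In this appendix we set

$$u=\mathbf Y^Te_-,\qquad v=\mathbf Y^Te_+,\qquad E=\mathbf Y^T\mathbf Y-uu^T-vv^T .$$

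These agree with (3) when the columns of $\mathbf Y$ have unit length. Replacing $\mathbf Y$ by $\mathbf YB$ with $B$ nonsingular changes none of $H$, $L$ and $Q$, so no normalization is needed.

For $\lambda>0$, write $\ell=\|x_1\|+\lambda\|x_2\|$, and define

$$\kappa=\frac{\|x_1\|-\lambda\|x_2\|}{\ell},\qquad \tau=\kappa\left(\frac{h}{1-h}\right)^{1/2},\qquad g=\frac{\tau}{h(1-\kappa^2)} . \tag{7}$$

As $\lambda$ varies, $\kappa$ ranges over $(-1,1)$, and $g$ is an odd increasing function of $\kappa$ with range $\mathbb R$. The data vectors of $A_\lambda$ and $D_\lambda$ are

$$a_\lambda=\ell\left(\sqrt{1-h}\,e_++\kappa\sqrt h\,e_-\right),\qquad d_\lambda=\ell\left(\kappa\sqrt{1-h}\,e_++\sqrt h\,e_-\right). \tag{8}$$

Define the orthonormal vectors

$$f_0=\frac{e_++\tau e_-}{\sqrt{1+\tau^2}},\qquad f_\perp=\frac{e_--\tau e_+}{\sqrt{1+\tau^2}} .$$

By (8), $d_\lambda^Tf_\perp>0$ and $d_\lambda^Tf_0/d_\lambda^Tf_\perp=g$. Therefore

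$$\frac{a_\lambda}{\|a_\lambda\|}=f_0,\qquad \frac{d_\lambda}{\|d_\lambda\|}=\frac{gf_0+f_\perp}{\sqrt{1+g^2}} . \tag{9}$$

**Lemma 1.** *We have*

$$L_\lambda=g^2+\frac{1+g^2}{1+\tau^2}\,(u-\tau v)^TE^{-1}(u-\tau v), \tag{10}$$

$$Q=\min_{s\in\mathbb R}\left\{s^2+(u-hsv)^TE^{-1}(u-hsv)\right\}. \tag{11}$$

*Moreover, the infimum in (2) is attained.*

*Proof.* Let $z=\mathbf Y^Tf_\perp=(u-\tau v)/\sqrt{1+\tau^2}$. After projecting out $f_0$, the unit vector $d_\lambda/\|d_\lambda\|$ leaves the residual $f_\perp/\sqrt{1+g^2}$, and the residual of $\mathbf Y$ has Gram matrix $E+zz^T$. Hence

$$1-R_\lambda^2=\frac{1-z^T(E+zz^T)^{-1}z}{1+g^2}=\frac{1}{(1+g^2)(1+z^TE^{-1}z)},$$

which gives (10). The minimum in (11) equals

$$u^TE^{-1}u-\frac{h^2(v^TE^{-1}u)^2}{1+h^2v^TE^{-1}v},$$

which is $Q$ by the Sherman–Morrison formula. Finally, (10) is continuous in $\kappa$ and tends to infinity as $\kappa\to\pm1$. $\square$

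The next lemma bounds $L$ by comparing $S$ with any matrix in the null hypothesis.

**Lemma 2.** *Let $S_0$ be a positive definite matrix that satisfies $H_0$. Let $\beta_+$ and $\beta_-$ be the largest and smallest eigenvalues of $S_0^{-1}S$. Then the statistic $L$ computed from $S$ satisfies*

$$1+L\le\frac{(\beta_++\beta_-)^2}{4\beta_+\beta_-}.$$

*Proof.* There is a $\lambda$ for which $S_0$, written in the coordinates $(D_\lambda,A_\lambda,Y)$, is block diagonal with blocks of sizes $1$ and $m+1$. A further block diagonal change of coordinates turns $S_0$ into the identity, and turns $S$ into a positive definite matrix $B$. The eigenvalues of $B$ are those of $S_0^{-1}S$. A block diagonal change does not affect the multiple correlation $R_\lambda$, so

$$1+L\le1+L_\lambda=\frac1{1-R_\lambda^2}=B_{11}(B^{-1})_{11}.$$

The Kantorovich inequality completes the proof. $\square$

We now fix $\lambda=1$ and write $a=x_1+x_2$ and $d=x_1-x_2$. Let $(a,\mathbf Y)=\mathbf FU$ be the Gram–Schmidt factorization. Here $\mathbf F\in\mathbb R^{n\times(m+1)}$ has orthonormal columns, and $U$ is upper triangular with positive diagonal. Define

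$$\xi=\mathbf F^Td/\|d\|\in\mathbb R^{m+1},\qquad K=\begin{pmatrix}\|d\|&0\\0&U\end{pmatrix},\qquad M(\eta)=\begin{pmatrix}1&\eta^T\\ \eta&I_{m+1}\end{pmatrix}.$$

The Gram matrix of $(d,a,\mathbf Y)$ is $K^TM(\xi)K$, and $R_1=\|\xi\|$.

For $\|\eta\|<1$, let $S(\eta)$ be the positive definite matrix that equals $K^TM(\eta)K$ in the coordinates $(D_1,A_1,Y)$. Thus $S=S(\xi)$. Let $\Gamma$ be the set of $\eta$ for which $S(\eta)$ satisfies $H_0$. It depends on the data only through $K$.

**Lemma 3.** *(i) For every $0<s<1$, there is a unit vector $e$, depending only on $K$ and $s$, such that $se\in\Gamma$ and $-se\in\Gamma$.*

*(ii) For every $\eta\in\Gamma$,*

$$1+L\le\frac{(1-\xi^T\eta)^2}{(1-\|\xi\|^2)(1-\|\eta\|^2)} . \tag{12}$$

*Proof.* (i) Let $\Delta(\eta)\in\mathbb R^m$ be the vector $r_1-r_2$ computed from $S(\eta)$. This map is continuous, and its zero set is $\Gamma$. Replacing $\eta$ by $-\eta$ reverses the sign of $D_1$ and keeps $(A_1,Y)$, so it interchanges $X_1$ and $X_2$. Hence $\Delta$ is odd. Apply the Borsuk–Ulam theorem on the sphere of radius $s$.

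(ii) The eigenvalues of $S(\eta)^{-1}S(\xi)$ are those of $M(\eta)^{-1}M(\xi)$. If $\xi\ne\eta$, the matrix $M(\xi)-M(\eta)$ has one positive eigenvalue, one negative eigenvalue and $m$ zero eigenvalues. By Sylvester's law of inertia, the eigenvalues of $M(\eta)^{-1}M(\xi)$ are therefore $\beta_+\ge1$, $\beta_-\le1$, and $1$ repeated $m$ times. This is also true if $\xi=\eta$.

We have $\det M(\eta)=1-\|\eta\|^2$, and the off-diagonal block of $M(\eta)^{-1}$ is $-\eta/(1-\|\eta\|^2)$. Taking the determinant and the trace gives

$$\beta_+\beta_-=\frac{1-\|\xi\|^2}{1-\|\eta\|^2},\qquad \beta_++\beta_-=2-\frac{2\eta^T(\xi-\eta)}{1-\|\eta\|^2}=\frac{2(1-\xi^T\eta)}{1-\|\eta\|^2}.$$

Lemma 2 with $S_0=S(\eta)$ now gives (12). $\square$

The right side of (12) is the squared hyperbolic cosine of the distance between $\xi$ and $\eta$ in the Klein model of hyperbolic space. Thus $L$ is controlled by the hyperbolic distance from $\xi$ to $\Gamma$.

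**Lemma 4.** *Suppose that $H_0$ holds and $\sigma_1=\sigma_2$. Then $\xi$ is independent of $K$, and is distributed as the first $m+1$ coordinates of a uniform point on the unit sphere of $\mathbb R^n$. For every fixed unit vector $e\in\mathbb R^{m+1}$,*

$$\frac{\|\xi\|^2-(\xi^Te)^2}{1-\|\xi\|^2}\sim\frac{\chi^2_m}{\chi^2_\nu}. \tag{13}$$

*Proof.* The vector $d$ is spherical normal and independent of $(a,\mathbf Y)$. Hence $d/\|d\|$ is uniform on the sphere and independent of $(a,\mathbf Y,\|d\|)$, which proves the first claim. For (13), rotate $e$ to the first coordinate vector, and represent the uniform point as $Z/\|Z\|$ with $Z\sim N(0,I_n)$. The ratio becomes $\sum_{i=2}^{m+1}Z_i^2\big/\sum_{i=m+2}^{n}Z_i^2$. $\square$

## B. Proofs

By scale invariance, we assume $\sigma_1=\sigma_2$ throughout this section.

### B.1 Proof of Proposition 1

Taking $\kappa=0$ in (10) gives $L\le H$. By (7), $|g|\ge|\tau|/h\ge|\tau|$. Hence (10) gives

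$$L_\lambda\ge(\tau/h)^2+(u-\tau v)^TE^{-1}(u-\tau v).$$

The right side is at least $Q$, by (11) with $s=\tau/h$. Minimizing over $\lambda$ gives $L\ge Q$. $\square$

### B.2 Proof of Proposition 2

Let $Y=X_1+X_2+\delta\varepsilon$, where $\varepsilon$ is an independent standard normal variable and $\delta>0$. This distribution satisfies $H_0$. Evaluate (7) at $\lambda=1$. As $\delta\to0$, the vector $\mathbf Y$ tends to $a$, which is a positive multiple of $f_0$. Hence $E\to0$, $v$ has a positive limit, and $u/v\to\tau$. Since $\tau\ne0$ almost surely, $H\to\infty$, and Hotelling's test has size one.

In the same limit,

$$T_W^2=\frac{u^2}{E/(n-2)+h^2v^2/n}\;\longrightarrow\;\frac{n\tau^2}{h^2}=ng^2(1-\kappa^2)^2 .$$

By (9), $g$ is the cotangent of the angle between the independent spherical vectors $a$ and $d$. Therefore $(n-1)^{1/2}g\sim t_{n-1}$.

Next let $\mathrm{corr}(X_1,X_2)\to1$ by multiplying $d$ by a constant that tends to zero. Then $g$ is unchanged and $\kappa\to0$. By Fatou's lemma, the size is at least $\Pr(ng^2>t_{n-2,\alpha/2}^2)$, which is the left side of (6).

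The standard expansion $t_{k,\alpha/2}=z_{\alpha/2}+(z_{\alpha/2}^3+z_{\alpha/2})/(4k)+O(k^{-2})$ shows that the threshold in (6) is $t_{n-1,\alpha/2}-z_{\alpha/2}/(2n)+O(n^{-2})$. The density of $t_{n-1}$ is $\phi+O(1/n)$ on bounded sets, and the right side of (6) follows. $\square$

### B.3 Proof of Theorem 1

*Upper bound.* Let $\Sigma\in H_0$, and condition on $K$ and on $\|\xi\|=b$. By Lemma 4, $\xi$ is then uniform on the sphere of radius $b$. We claim that there is a unit vector $e$, depending only on $K$, $b$ and $c$, such that

$$L>c\quad\text{implies}\quad \|\xi\|^2-(\xi^Te)^2>c\,(1-\|\xi\|^2). \tag{14}$$

If $b^2\le c(1-b^2)$, then $L\le L_1=b^2/(1-b^2)\le c$, and (14) holds for any $e$.

Otherwise, define $s\in(0,1)$ by $s^2=b^2-c(1-b^2)$, so that $1-s^2=(1+c)(1-b^2)$. Take $e$ from Lemma 3(i). Suppose that $|\xi^Te|\ge s$. Then one of the two points $\eta=\pm se$ of $\Gamma$ satisfies $s^2\le\xi^T\eta<1$. For that point, (12) gives

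$$1+L\le\frac{(1-s^2)^2}{(1-b^2)(1-s^2)}=1+c .$$

Thus $L>c$ forces $(\xi^Te)^2<s^2$, which is (14).

By rotation invariance, the conditional probability of the event on the right of (14) is the same for all unit vectors $e$. We may therefore replace $e$ by a fixed unit vector before integrating over $K$ and $b$. By (13) and Proposition 1,

$$\Pr(Q>c)\le\Pr(L>c)\le\Pr(\chi^2_m/\chi^2_\nu>c).$$

*Sharpness.* Let $Y\sim N(0,I_m)$ be independent of $(X_1,X_2)$, so that $H_0$ holds. Given $(x_1,x_2)$, the vectors $u$ and $v$ are $N(0,I_m)$, the matrix $E$ is Wishart with scale $I_m$ and $n-2$ degrees of freedom, and the three are independent. Their joint law does not depend on $(x_1,x_2)$. By the distribution of Hotelling's $T^2$ statistic (Anderson, 2003), $H=u^TE^{-1}u\sim\chi^2_m/\chi^2_\nu$.

As $\mathrm{corr}(X_1,X_2)\to1$, we have $h\to0$ in probability, so $Q$ converges in distribution to $H$. Hence the supremum of $\Pr(Q>c)$ is at least $\Pr(\chi^2_m/\chi^2_\nu>c)$. $\square$

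### B.4 Proof of Theorem 2

Let $c=t_{\nu,\alpha}^2/\nu$. The rejection event of the test based on $L$ is $\mathcal R=\{u>0,\ L>c\}$.

Suppose first that $\rho_1=\rho_2$. Interchanging $X_1$ and $X_2$ preserves the distribution of the data, preserves $L$ and $Q$, and reverses the sign of $u$. Also, $u=0$ implies $L=Q=0$. Hence the one-sided rejection probabilities are $\Pr(L>c)/2$ and $\Pr(Q>c)/2$. By Theorem 1, both have supremum $\alpha$.

Since $Q\le L$, it remains to show that $\Pr(\mathcal R)\le\alpha$ when $\rho_1<\rho_2$. Write

$$\mathbf Y=\theta_+a+\theta_-d+\varepsilon,$$

where $\varepsilon$ is spherical normal and independent of $(x_1,x_2)$. Since $A_1$ and $D_1$ are uncorrelated, $\theta_-$ has the sign of $\rho_1-\rho_2$. We fix $(x_1,x_2,\varepsilon,\theta_+)$, and show that the indicator of $\mathcal R$ is nondecreasing in $\theta_-$.

The quantities $h$ and $E$ do not depend on $\theta_-$. The set $J=\{\kappa:g^2\le c\}$ is a closed interval containing zero. By Lemma 1, $L>c$ if and only if

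$$|u-\tau v|>\psi(\kappa):=\left\{\frac{E(c-g^2)(1+\tau^2)}{1+g^2}\right\}^{1/2}\quad\text{for all }\kappa\in J .$$

In that case $u-\tau v$ has no zero on $J$, so it has the sign of $u$ throughout $J$. Therefore

$$\mathcal R=\{u-\tau v>\psi(\kappa)\text{ for all }\kappa\in J\}.$$

Let $\ell_1$ and $\kappa_1$ be the values of $\ell$ and $\kappa$ at $\lambda=1$. By (8), $u-\tau v$ is affine in $\theta_-$, with slope

$$d^T(e_--\tau e_+)=\ell_1\sqrt h\,(1-\kappa\kappa_1)>0 .$$

This proves the monotonicity. The rejection probability at $\theta_-<0$ is thus at most its value at $\theta_-=0$, which is at most $\alpha$. $\square$

### B.5 Proof of Theorem 3

Only the first inequality needs proof. By enlarging $C_m$, we may assume $n\ge2(m+3)$. Evaluate (7)–(9) at $\lambda=1$, so that $f_0$ is the first column of $\mathbf F$. Write $\mathbf F=(f_0,\mathbf F_*)$ and $\xi=(\xi_0,\xi_*^T)^T$.

After a nonsingular transformation of $\mathbf Y$ determined by $K$, we have $\mathbf Y=f_0y_0^T+\mathbf F_*$, where $y_0\in\mathbb R^m$ depends only on $K$. Put $h_0=\|d\|^2/(\|a\|^2+\|d\|^2)$. Let $\mathcal L\subset\mathbb R^{m+1}$ be the line spanned by $(1,-h_0y_0^T)^T$, which also depends only on $K$. Let $V$ be the Euclidean distance from $\xi$ to $\mathcal L$.

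We first show that, for an absolute constant $C\ge1$,

$$Q^{1/2}\ge V-C\|\xi\|^3\qquad\text{whenever }\|\xi\|\le1/2 . \tag{15}$$

Let $\gamma=(1+\tau^2)^{-1/2}$ and $z=\mathbf Y^Tf_\perp$. By (9),

$$g=\frac{\xi_0}{\sqrt{1-\xi_0^2}},\qquad z=\frac{\xi_*}{\sqrt{1-\xi_0^2}},\qquad u=\gamma(z+\tau y_0),\qquad v=\gamma(y_0-\tau z),\qquad E=I_m-zz^T .$$

Let $s$ attain the minimum in (11). Then $s^2\le Q\le L_1=\|\xi\|^2/(1-\|\xi\|^2)$. Since $E^{-1}-I_m$ is positive semidefinite, $Q\ge s^2+\|u-hsv\|^2$. Moreover,

$$u-hsv=\gamma(1+hs\tau)\,z+w\,h_0y_0,\qquad\text{where }\ w=\gamma\,\frac{h}{h_0}\left\{g(1-\kappa^2)-s\right\}.$$

By (7), $|\tau|\le|g|$ and $\kappa^2\le g^2h(1-h)$. By (8),

$$\frac{h_0}{h}=\frac{1+\kappa^2(1-h)/h}{1+\kappa^2}\in\left[\frac1{1+g^2},\,1+g^2\right].$$

For $\|\xi\|\le1/2$, these bounds give

$$w=\xi_0-s+O(\|\xi\|^3),\qquad \gamma(1+hs\tau)z=\xi_*+O(\|\xi\|^3),$$

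with absolute constants that do not involve $y_0$ or $h_0$. Consequently,

$$\begin{pmatrix}s\\u-hsv\end{pmatrix}=\xi-w\begin{pmatrix}1\\-h_0y_0\end{pmatrix}+O(\|\xi\|^3),$$

and (15) follows.

Now let $c=mF_{m,\nu,\alpha}/\nu$. By Lemma 4, the event $\mathcal E=\{V^2>c(1-\|\xi\|^2)\}$ has probability $\alpha$. Suppose that $\mathcal E$ occurs, $Q\le c$ and $\|\xi\|\le1/2$. Then (15) gives $V\le c^{1/2}+C\|\xi\|^3$, while $\mathcal E$ gives $c^{1/2}<V(1+\|\xi\|^2)\le V+\|\xi\|^3$. Hence

$$\alpha-\Pr(Q>c)\le\Pr(\|\xi\|>1/2)+\Pr\left(|V-c^{1/2}|\le C\|\xi\|^3\right). \tag{16}$$

Since $\|\xi\|^2$ has mean $(m+1)/n$, the first term is at most $4(m+1)/n$.

For the second term, condition on $K$, so that $\mathcal L$ is fixed. Below, $C_m'$ and $C_m''$ depend only on $m$. The density of $\zeta=n^{1/2}\xi$ is

$$\frac{\Gamma(n/2)}{(n\pi)^{(m+1)/2}\,\Gamma(\nu/2)}\left(1-\frac{\|\zeta\|^2}{n}\right)_+^{(n-m-3)/2}\le C_m'\,e^{-\|\zeta\|^2/4},$$

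where $\Gamma(\cdot)$ here denotes the gamma function. On the shell $j-1\le\|\zeta\|<j$, the last event in (16) confines the distance from $\zeta$ to $\mathcal L$ to an interval of length $2Cj^3/n$. This part of the shell has volume at most $C_m''j^{m+3}/n$. The second term in (16) is therefore at most

$$\frac{C_m'C_m''}{n}\sum_{j\ge1}j^{m+3}e^{-(j-1)^2/4}.$$

The series converges and depends only on $m$, which proves the theorem. $\square$
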